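\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Existence of the absorbing phase transition in a non-conserving sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
We study the autonomously adapting sandpile (AAS) of G\"obel and Gros, in which a toppling site is emptied and emits three grains with probability $p$, and two otherwise. Its absorbing phase transition has been known from simulations and mean-field theory. We prove that the transition exists on the chain, and in every dimension when the toppling range is finite but large. The critical probability $p_c$ tends to zero as the range grows.

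For the chain with $p$ close to one we show that the AB-sublattice symmetry persists in the infinite system. On a ring of $L$ sites the symmetric state has a lifetime exponential in $L$.

The mean-field threshold turns out to be a rigorous lower bound for $p_c$ on every regular network. The bound is strict on hypercubic lattices, giving $p_c>4/27$ for the square lattice. It is attained on the directed Bethe lattice, where we obtain the order-parameter exponent $\beta=1$.
\end{abstract}

\section{Introduction}

A system in which activity can only be triggered by earlier activity may either fall silent or remain active indefinitely. The two regimes are separated by an absorbing phase transition \cite{hinrichsen}. For closed sandpiles, such as the Manna model \cite{manna}, the control parameter is usually the conserved density of grains. G\"obel and Gros \cite{gg} proposed a sandpile without a conservation law, the AAS model, whose sites act like integrate-and-fire neurons. Their simulations show a transition at $p_c\approx0.717$ in one dimension and at $p_c\approx0.275$ in two. They also observed that activity eventually retreats to one sublattice at a time, and left open how the time needed depends on the system size.

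Rigorous results are available for the conserving stochastic sandpile, regarding both the absorbing \cite{rs,st} and the active phase \cite{hhrr,cft}. They rely on the abelian property. A transition has also been established for leaky spiking neurons with threshold one \cite{fggl}, by means of duality. These methods do not carry over. The number of grains lost in the AAS model depends on the order of the topplings. The model is moreover not monotone, as an extra grain can make a site fire early and leave it silent later. We know of no previous proof of either phase.

Here we establish both phases. We treat the chain in Sect.~\ref{s_AB} and long-range lattices of arbitrary dimension in Sect.~\ref{s_range}. The absorbing phase and an exact critical point are derived in Sect.~\ref{s_MF}. Table~\ref{tab} gives an overview. The active phase of nearest-neighbor lattices with $D\ge2$ remains unproven.

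\subsection{The model and its phases}

We consider networks in which every site has $n\ge2$ out-neighbors and $n$ in-neighbors. On a lattice the two sets coincide. The state of site $i$ is $z_t(i)\in\{0,1,2\}$, where $2$ stands for two or more grains. We write $\eta_t(i)$ for the indicator of $z_t(i)=2$, an active site, and $s_t(i)$ for the indicator of $z_t(i)=1$.

Every pair $(i,t)$ carries an independent \emph{instruction}. It consists of three grains with probability $p$ and of two otherwise, each addressed independently to a uniformly chosen out-neighbor. Only active sites execute their instructions. Updating is synchronous, as in most of \cite{gg}:
\begin{equation}
z_{t+1}(i)=\min\{2,\;s_t(i)+N_t(i)\}\,,
\end{equation}
where $N_t(i)$ is the number of grains that active sites send to $i$.

We call the model \emph{absorbing} if the expected total number of topplings of a site is bounded, uniformly over sites and initial states. We call it \emph{active} if there is a stationary distribution in which sites are active with positive probability. The two properties exclude each other. Monotonicity in $p$ is not known, so we define $p_c$ as the infimum of the $p$ for which the model is not absorbing.

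The transition rule is local and the state space is compact. The time averages of the law of $z_t$ hence have limit points, and these are stationary. We use this fact repeatedly.

\begin{table}[b]
\caption{Results for the critical probability. The mean-field threshold $p_n$ is defined by (\ref{pn}). The last column is quoted from \cite{gg}.\label{tab}}
\centering
\begin{tabular}{lll}
network & proven here & simulation\\
\hline\hline
chain & $2\sqrt{10}-6<p_c<1$ & 0.717\\
square lattice & $p_c>4/27$ & 0.275\\
$\Z^D$, range $\ell$ & $p_c\ge p_n>0$, and $p_c\to0$ for $\ell\to\infty$ & -\\
directed Bethe lattice & $p_c=p_n$ & -\\
\end{tabular}
\end{table}

\section{Persistence of the AB-sublattice symmetry\label{s_AB}}

On the chain, active space-time points $(i,t)$ fall into two \emph{classes} according to the parity of $i+t$. They correspond to the densities $\rho_a^{AB}$ and $\rho_a^{BA}$ of \cite{gg}. An active site has an active neighbor one step earlier, which belongs to the same class. A class that has died out can therefore not return. We denote by $t_0$ the first time at which one of the classes is empty.

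\begin{theorem}\label{t_chain}
There is a $p_1<1$ such that the following holds for $p_1\le p\le1$.

(i) On $\Z$, and for any initial state, a class that is present initially survives forever with probability at least $3/4$.

(ii) The model on $\Z$ is active. It has a translation-invariant stationary distribution in which, almost surely, both sublattices carry a positive density of active sites.

(iii) Let $p<1$. Start a ring of even length $L$ with independent, identically distributed sites that are active with positive probability. There are $c,C>0$ such that
\begin{equation}
\Prob\big(e^{cL}\le t_0\le e^{CL}\big)\to1\qquad(L\to\infty)\,.
\end{equation}
\end{theorem}

\subsection{Comparison with oriented percolation}

We use the block method of Bramson and Durrett \cite{bd,ten}, which does not require monotonicity. Suppose that each configuration declares certain boxes $j\in\Z$ to be \emph{good}. Suppose further that, given the configuration, each good box has an event $H_j$ that is determined by the instructions of the next $T$ steps, with the following properties.
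\begin{itemize}
\item On $H_j$, the boxes $j-1$ and $j+1$ are good $T$ steps later.
\item $\Prob(H_j)\ge1-\epsilon$.
\item Families of these events are independent when their index sets are more than $M$ apart.
\end{itemize}

\begin{lemma}\label{l_block}
Given $M$ and $\alpha>0$, the following holds for small enough $\epsilon$.

(a) If box $0$ is good initially, then for every $k$ it is good at time $2kT$ with probability at least $1-\alpha$.

(b) Suppose that only the boxes $1,\dots,J$ are used and that $k$ consecutive ones are good initially. The probability that none is good at time $ST$ is at most $C(e^{-ck}+Se^{-cJ})$, with absolute constants $c,C>0$.
\end{lemma}

This is standard, and we recall the reason. An $M$-dependent family of events with probabilities at least $1-\epsilon$ dominates an independent family whose density tends to one for $\epsilon\to0$ \cite{lss}. Applying this at each multiple of $T$, conditionally on the past, one finds that the good boxes dominate independent oriented site percolation of density close to one. Both claims are then Peierls estimates \cite{op}. Blocking contours of length $r$ with a given endpoint have total probability at most $\epsilon_1^r$, where $\epsilon_1\to0$ with $\epsilon$. In (a) there are $O(r)$ possible endpoints. In (b) the contour is either attached to an end of the initial interval and has length at least of order $k$, or it joins the two walls. In the latter case it has length at least of order $J$, and $O(S)$ possible endpoints.

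\subsection{Steering the activity}

We follow a single line of activity and show that it can be given a drift, in the spirit of the treatment of branching annihilating walks in \cite{bg}. Let first $p=1$. Three grains are then shared between two neighbors, one of which receives at least two.

Place a walker on an active site $i$. To steer it to the right, move it to $i+1$ if $s_t(i+1)$ and the number of grains sent from $i$ to $i+1$ add up to at least two. Otherwise move it to $i-1$, which then receives at least two grains from $i$. The walker stays on active sites of its own class. Given the past, it steps right with probability $1/2$ if $s_t(i+1)=0$, and with probability $7/8$ if $s_t(i+1)=1$. Its mean step is hence
\begin{equation}
\frac34\,s_t(i+1)\ge0\,.
\label{step}
\end{equation}

Suppose that $s_t(i+1)=0$, and consider the following instructions.
\begin{itemize}
\item At time $t$, site $i$ sends one grain to the right and two to the left, and $i+2$ addresses none to $i+1$. The probability is $(3/8)(1/8)$.
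\item At time $t+1$, site $i-1$ sends at least two grains to $i$, and neither $i$ nor $i+2$ addresses any to $i+1$. The probability is $(1/2)(1/64)$.
\end{itemize}
The walker is then back on $i$ at time $t+2$, with $s_{t+2}(i+1)=1$. By (\ref{step}), the mean displacement over three steps is therefore at least
\begin{equation}
v=\frac34\cdot\frac{3}{8192}\,,
\end{equation}
for every configuration. In particular, the other class cannot remove the drift. The mirrored rule steers to the left.

Now fix a target site, and choose the direction toward the target anew every three steps. Let $d_k$ be the distance from the target after $3k$ steps. For $d_k\ge3$ the increment $d_{k+1}-d_k$ lies in $[-3,3]$ and has conditional mean at most $-v$. For $d_k<3$ one has $d_{k+1}\le6$. With $\nu=v/18$ and $\gamma_1=1-\nu v+9\nu^2<1$ it follows that
\begin{equation}
\Ex\,e^{\nu d_{k+1}}\le\gamma_1\Ex\,e^{\nu d_k}+e^{6\nu}\,.
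\end{equation}
Choose an integer $A$ with $\gamma_1^{2A}\le e^{-3\nu}$. For any integer $W\ge1$ and $d_0\le3W$, Markov's inequality gives
\begin{equation}
\Prob(d_{2AW}>W)\le C_1e^{-\nu W},\qquad C_1=1+\frac{e^{6\nu}}{1-\gamma_1}\,.
\label{miss}
\end{equation}

\subsection{The symmetric stationary state}

We return to general $p$ and fix one class. Set $T=6AW$, which is even. Box $j$ is the interval $[2Wj-W,2Wj+W]$, and it is good if it contains an active site of the chosen class. From the leftmost such site we start two walkers, aimed at the centers of the boxes $j\pm1$.

Let $H_j$ be the event that, during the next $T$ steps, all instructions within distance $3T$ of $2Wj$ have three grains, and that both walkers end in their target boxes. No other instructions can influence the walkers. Conditioned on having three grains, instructions are distributed as for $p=1$, so that (\ref{miss}) yields
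\begin{equation}
\Prob(H_j)\ge p^{T(6T+1)}\big(1-2C_1e^{-\nu W}\big)\,.
\end{equation}
The dependence range $M=18A$ does not depend on $W$. Taking first $W$ large and then $p_1$ close to one, we may apply Lemma~\ref{l_block} with $\alpha=1/4$. Part (a) proves Theorem~\ref{t_chain}(i).

For (ii), start with all sites active. At each time $2kT$ both classes are present in $[-W,W]$ with probability at least $1/2$. Tracing the activity backwards, we see that at every time the interval $[-W-2T,W+2T]$ contains an even and an odd active site with probability at least $1/2$. A limit point $\pi$ of the time averages inherits this bound, and is stationary and translation invariant.

Let $\mathcal{C}$ be the event that both sublattices contain active sites, so that $\pi(\mathcal{C})\ge1/2$. The dynamics cannot enter $\mathcal{C}$ from outside. By stationarity it then almost surely does not leave $\mathcal{C}$ either. Hence $\pi(\,\cdot\,|\,\mathcal{C})$ is stationary and translation invariant. By the ergodic theorem, a shift-invariant random subset of $\Z$ almost surely has positive density when it is not empty. Applied to each sublattice, this proves (ii).

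\subsection{Lifetime of the metastable state}

On a large ring we use $J=\lfloor L/4W\rfloor$ consecutive boxes, which cover about half of it. For any fixed $k$, each class has $k$ consecutive good boxes initially, with probability tending to one. Lemma~\ref{l_block}(b) with $S=\lfloor e^{cJ/2}\rfloor$ gives
\begin{equation}
\limsup_{L\to\infty}\,\Prob(t_0\le ST)\le2Ce^{-ck}\,.
\end{equation}
As $k$ is arbitrary, the lower bound in (iii) follows.

For the upper bound we anticipate Theorem~\ref{t_MF}, whose proof is independent of this section. For $n=2$ and $p=0$ it states that a site topples at most ten times on average. With probability at least $1/2$ the ring is thus absorbed after at most $20L$ topplings.

For general $p$, a history consisting of $k$ two-grain topplings has $(1-p)^k$ times the probability it has for $p=0$. From any state, absorption within $20L$ steps therefore has probability at least $(1-p)^{20L}/2$. Consequently
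\begin{equation}
\Ex\,t_0\le40L\,(1-p)^{-20L}\,,
\end{equation}
and Markov's inequality completes the proof of Theorem~\ref{t_chain}. \done

\section{Active phase in arbitrary dimensions\label{s_range}}

With more than two neighbors a toppling may activate no site at all, even for $p=1$, and survival becomes a collective effect. We consider $\Z^D$ with range $\ell$, for which $i$ and $j$ are neighbors if $0<\|i-j\|_\infty\le\ell$. Here $n=(2\ell+1)^D-1$.

\begin{theorem}\label{t_range}
There is a $p_0>0$ such that, for every $D\ge1$ and $0<p\le p_0$, the model is active for all large enough $\ell$. It has translation-invariant stationary distributions whose density of active sites converges, for $\ell\to\infty$, to a limit $p+O(p^2)$. In particular $p_c\to0$.
\end{theorem}

We approximate the dynamics by a deterministic map. This strategy is described in \cite{ten}, where it is also combined with Lyapunov functions, and it has been applied to non-monotone population models in \cite{bdep,barw}. The difficulty here is that stored grains neither move nor decay. The map has a continuum of absorbing states, all of which the active state must be able to invade.

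\subsection{The limiting map}

Let $\lambda=2+p$. Take a site that stores one grain with probability $\sigma$, and receives an independent Poisson number of grains with mean $x$. It becomes active, or singly occupied, with the respective probabilities
\begin{equation}
\fl
f(x,\sigma)=1-e^{-x}-(1-\sigma)xe^{-x},\qquad
h(x,\sigma)=\sigma e^{-x}+(1-\sigma)xe^{-x}\,.
\end{equation}
Let $P$ denote averaging over the cube $u+[-1,1]^D$ around $u\in\mathbb{R}^D$. For measurable fields $X(u)\in[0,\lambda]$ and $\sigma(u)\in[0,1]$ we define the map
\begin{equation}
x=PX,\qquad X'=\lambda f(x,\sigma),\qquad\sigma'=h(x,\sigma)\,.
\label{map}
\end{equation}
The density of active sites is $X/\lambda$. The constant fields $(\xi,\sigma_*)$ with $\xi>0$ form a fixed point if
\begin{eqnarray}
\sigma_*&=&\frac{\xi}{e^\xi-1+\xi}=\frac12-\frac{\xi}{8}+O(\xi^2)\,,
\label{sstar}\\
\lambda&=&\frac{\xi e^\xi(e^\xi-1+\xi)}{(e^\xi-1)^2}=2+\frac{\xi}{2}+O(\xi^2)\,.
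\end{eqnarray}
For small $p>0$ there is hence a fixed point with $\xi=2p+O(p^2)\le1$ and $\sigma_*<1/2$. We write
\begin{equation}
\fl
Y=X-\xi,\qquad y=x-\xi,\qquad\delta=\sigma-\sigma_*,\qquad\Gamma=x(y^2+\delta^2)\,.
\end{equation}
For the rest of this section, $c$ and $C$ denote positive constants that may depend on $p$ and $D$.

\subsection{A Lyapunov function}

We set $V=V_0+\Lambda U$, with
\begin{eqnarray}
V_0(X,\sigma)&=&(X-\xi)^2+8\delta^2+(X^2-\xi^2)\,\delta\,,\\
U(X,\sigma)&=&(X-x_0)_++\lambda(\sigma-1/2)_+\,,
\end{eqnarray}
where $x_0>\xi$ and $\Lambda>0$ are chosen below. The last term of $V_0$ is at most $4|Y\delta|\le2Y^2/3+6\delta^2$ in modulus, and $U$ vanishes near the fixed point. The bounded Lipschitz function $V$ thus obeys
\begin{equation}
Y^2/3+2\delta^2+\Lambda U\le V(X,\sigma)\le C(Y^2+\delta^2)\,.
\label{equiv}
\end{equation}

\begin{lemma}\label{l_local}
One can choose $p_0$, $x_0$ and $\Lambda$ such that, for $0<p\le p_0$, $x\in[0,\lambda]$ and $\sigma\in[0,1]$,
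\begin{equation}
V(X',\sigma')\le V(x,\sigma)-10x^2\delta^2-c\,\Gamma\,.
\label{local}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
We start with small values of $m=x+\xi$. The constants in the $O$-terms below are absolute, and $|y|\le m$, $|\delta|\le1$. One has
\begin{eqnarray*}
f(x,\sigma)/x=\sigma+(1/2-\sigma)x+(\sigma/2-1/3)x^2+\dots\,,\\
(h(x,\sigma)-\sigma)/x=1-2\sigma-(1-3\sigma/2)x+\dots\,.
\end{eqnarray*}
At $(\xi,\sigma_*)$ these power series take the values $1/\lambda$ and $0$. We subtract these values at $\sigma=\sigma_*$, factor out $y$, and use (\ref{sstar}) together with the fact that $f$ and $h$ are affine in $\sigma$. For $\Delta_X=X'-x$ and $\Delta_\sigma=\sigma'-\sigma$ this gives
\begin{eqnarray}
\Delta_X&=&xy\Big[\frac{\xi-2x}{12}+O(m^2)\Big]+x\delta\,[2+O(m)]\,,\\
\Delta_\sigma&=&-xy\Big[\frac14+O(m)\Big]-x\delta\,[2+O(m)]\,.
\end{eqnarray}
Let $\simeq$ denote equality up to $x\cdot O(m^2y^2+m|y\delta|+m\delta^2)$. Between $(x,\sigma)$ and $(X',\sigma')$ the three terms of $V_0$ change by
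\begin{eqnarray*}
2y\Delta_X+\Delta_X^2\;\simeq\;xy^2(\xi-2x)/6+4xy\delta\,,\\
16\delta\Delta_\sigma+8\Delta_\sigma^2\;\simeq\;x^2y^2/2-4xy\delta-32x\delta^2\,,\\
my\Delta_\sigma+(2x+\Delta_X)\Delta_X(\delta+\Delta_\sigma)\;\simeq\;-xmy^2/4\,.
\end{eqnarray*}
The mixed terms cancel, and $(\xi-2x)/6+x/2-m/4=-m/12$. Since $2m|y\delta|\le\sqrt m\,(my^2+\delta^2)$, we obtain
\begin{equation}
V_0(X',\sigma')-V_0(x,\sigma)=-x\Big(\frac{my^2}{12}+32\delta^2\Big)\big[1+O(\sqrt m)\big]\,.
\end{equation}
There is hence an absolute $x_0>0$ such that, for $x\le2x_0$ and $\xi<x_0$,
\begin{equation}
V_0(X',\sigma')-V_0(x,\sigma)+10x^2\delta^2\le-x\big(\xi y^2/13+\delta^2\big)\,.
\label{smallx}
\end{equation}

Larger $x$ are controlled by $U$. The function $\psi(x)=f(x,1/2)\le1$ vanishes at zero and has the derivative $(1+x)e^{-x}/2\in(0,1/2)$ for $x>0$. Put $c_0=x_0/2-\psi(x_0)\in(0,x_0)$. For $p\le c_0$ one has $\lambda\psi(x)\le x-c_0$ whenever $x\ge x_0$. The difference
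\begin{equation}
(\lambda\psi(x)-x_0)_+-(x-x_0)_+
\label{diff}
\end{equation}
is therefore never positive, and it is at most $-c_0$ for $x\ge2x_0$.

Let $q=xe^{-x}<1/2$. Then $X'=\lambda\psi(x)+\lambda q(\sigma-1/2)$, while $e^{-x}\le1-q$ implies $\sigma'-1/2\le(1-2q)(\sigma-1/2)$. Taking positive parts shows that $U(X',\sigma')-U(x,\sigma)$ is bounded above by (\ref{diff}).

For $x\le2x_0$ the claim now follows from (\ref{smallx}). For $x\ge2x_0$ it follows by taking $\Lambda$ large, because $V_0$, $x^2\delta^2$ and $\Gamma$ are bounded. \done

\subsection{Invasion of inactive regions}

The dissipation $\Gamma$ vanishes wherever $x=0$, so that $V$ decreases only along the boundary of an inactive region. With an exponentially decaying weight, this boundary becomes comparable to the volume. Weighted energies of this kind are familiar from the study of fronts in gradient systems \cite{risler}. For $0<\theta\le1/3$ we use the probability density
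\begin{equation}
\varphi(u)=\prod_{k=1}^D\frac{\theta}{2\cosh^2(\theta u_k)},\qquad
\langle F\rangle=\int F(u)\varphi(u)\,\rmd u\,,
\end{equation}
and we set $E=\langle V(X,\sigma)\rangle$ and $E'=\langle V(X',\sigma')\rangle$.

\begin{lemma}\label{l_contract}
For $0<p\le p_0$ there are $\theta>0$, $E_*>0$ and $\gamma\in(0,1)$ such that $E\le E_*$ implies $E'\le\gamma E$.
\end{lemma}

\noindent\emph{Proof.}
We show that the weight costs a term of order $\theta^2$, while the gain from dissipation is of order $\theta$. The constants $c$ and $C$ do not depend on $\theta$.

\emph{The cost.} Using $-\delta\le1/2$, we have
\begin{equation}
\fl
(x^2-X^2)\delta=2x\delta(x-X)-\delta(x-X)^2\le10x^2\delta^2+\frac35(x-X)^2\,.
\end{equation}
As $y=PY$, it follows that
\begin{equation}
\fl
V_0(x,\sigma)-V_0(X,\sigma)\le10x^2\delta^2+Q,\qquad
Q=\frac85(PY)^2-\frac65\,Y\,PY-\frac25Y^2\,.
\label{Q}
\end{equation}
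Write $\langle Q\rangle$ as a symmetric quadratic form in $Z=\sqrt\varphi\,Y\in L^2(\mathbb{R}^D)$. The kernel of $\langle Y\,PY\rangle$ is $P(u,u')$ times the first of the factors
\begin{equation}
\frac{\varphi(u)+\varphi(u')}{2\sqrt{\varphi(u)\varphi(u')}}\,,\qquad
\frac{\varphi(r)+\varphi(u+u'-r)}{2\sqrt{\varphi(u)\varphi(u')}}\,.
\end{equation}
The kernel of $\langle(PY)^2\rangle$ is the integral over $r$ of $P(r,u)P(r,u')$ times the second factor, by the reflection $r\to u+u'-r$. The points involved are at bounded distances, and $\log\varphi$ has gradient $O(\theta)$ and Hessian $O(\theta^2)$. The linear terms cancel, so both factors are $1+O(\theta^2)$. Since $P$ has a non-negative kernel and norm one,
\begin{equation}
\langle Q\rangle\le\frac25\int Z\,(4P+1)(P-1)Z\,\rmd u+C\theta^2\langle Y^2\rangle\,.
\end{equation}
The Fourier symbol of $P$ is a product of factors $\sin\omega/\omega\in[-1/4,1]$, and so it lies in $[-1/4,1]$ itself. The integral is therefore not positive.

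In the same way one has $P\varphi\le(1+C\theta^2)\varphi$. Jensen's inequality then yields $\langle U(x,\sigma)\rangle\le(1+C\theta^2)\langle U(X,\sigma)\rangle$. Combining these bounds with (\ref{equiv}), (\ref{local}) and (\ref{Q}), we find
\begin{equation}
E'\le(1+C\theta^2)E-c\langle\Gamma\rangle\,.
\label{cost}
\end{equation}

\emph{The gain.} Let $\chi(u)$ equal one where $x(u)\le\xi/3$ and zero where $x(u)\ge2\xi/3$, interpolating linearly in $x$. The field $x=PX$ is Lipschitz, with partial derivatives bounded by $3$. For $\xi/3\le x\le2\xi/3$ one has $\Gamma\ge(\xi/3)^3$. Together with (\ref{equiv}) this gives, almost everywhere,
\begin{equation}
|\nabla\chi|\le C\,\Gamma,\qquad V(x,\sigma)\le C(\chi+\Gamma)\,.
\label{chi}
\end{equation}
The set $\{\chi>0\}$ has weight at most $9\langle y^2\rangle/\xi^2\le CE$. This is at most $1/2$ when $E_*$ is small.

Each one-dimensional factor $\varphi_1$ of $\varphi$ has a distribution function $\Phi$ with $2\Phi(1-\Phi)=\varphi_1/\theta$. Two independent samples thus lie on opposite sides of a point $r$ with probability $\varphi_1(r)/\theta$. Changing one coordinate at a time, we obtain the Cheeger-type inequality
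\begin{equation}
\fl
\langle\chi\rangle\le\int\!\!\int|\chi(u)-\chi(u')|\,\varphi(u)\varphi(u')\,\rmd u\,\rmd u'
\le\frac1\theta\sum_{k=1}^D\langle|\partial_k\chi|\rangle\,.
\end{equation}
The first step uses that $\chi$ vanishes on a set of weight at least $1/2$. With (\ref{local}) and (\ref{chi}) it follows that $E'\le\langle V(x,\sigma)\rangle\le C\langle\Gamma\rangle/\theta$. Inserting this into (\ref{cost}) gives
\begin{equation}
(1+c\theta)E'\le(1+C\theta^2)E\,,
\end{equation}
which proves the lemma for small $\theta$. \done

\subsection{Fluctuations at finite range}

We divide $\Z^D$ into cubic cells of side $\lceil\ell^{2/3}\rceil$ and measure lengths in units of $\ell$. On each cell, let $X_t(u)/\lambda$ and $\sigma_t(u)$ be the fractions of active and of singly occupied sites.

Let $K_t(i)$ be the number of active neighbors of $i$. For $u$ in the cell of $i$ one has $\lambda K_t(i)/n=PX_t(u)+O(\ell^{-1/3})$, the error being due to the cells along the boundary of the neighborhood. Each active neighbor sends one grain to $i$ with probability $\lambda/n+O(n^{-2})$, and more than one with probability $O(n^{-2})$. Given $z_t$, the law of $N_t(i)$ is thus within $O(1/n)$ in total variation of a Poisson law with mean $\lambda K_t(i)/n$.

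The functions $f$ and $h$ are Lipschitz in $x$ and affine in $\sigma$. The conditional mean of $(X_{t+1},\sigma_{t+1})$ therefore agrees with the image of $(X_t,\sigma_t)$ under (\ref{map}) up to $O(\ell^{-1/3})$, uniformly in $u$ and in the configuration.

The new fractions in a cell depend on $O(\ell^D)$ independent instructions, and changing one instruction affects at most six sites. Fix a tolerance $\zeta>0$. By the bounded differences inequality \cite{mcd}, a cell deviates from (\ref{map}) by more than $\zeta$ with conditional probability at most
\begin{equation}
4\exp\big(-c\,\zeta^2\ell^{D/3}\big)
\label{conc}
\end{equation}
once $\ell$ is large.

Let $E_j(t)$ be the weighted average of $V(X_t,\sigma_t)$, with $\varphi$ centered at $(j,0,\dots,0)$. Fix $0<\bar E\le E_*$ and call box $j$ good if $E_j\le\bar E$. Fix also $T$ with $\gamma^T\le1/4$. Let $H_j$ be the event that, during the next $T$ steps, no cell within distance $r_0$ of the center deviates by more than $\zeta$.

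As $V$ is bounded and Lipschitz, we can choose $r_0$ large and $\zeta$ small, independently of $\ell$, such that on $H_j$ the deviations change $E_j$ by at most $(1-\gamma)\bar E/4$ per step. For a good box, Lemma~\ref{l_contract} then gives inductively
\begin{equation}
E_j(t)\le\gamma^t\bar E+(1-\gamma^t)\bar E/4,\qquad0\le t\le T\,.
\label{stay}
\end{equation}
In particular $E_j(T)\le\bar E/2$. A unit shift changes $\varphi$ by a factor of at most $e^{2\theta}<2$, so the boxes $j\pm1$ are good at time $T$.

The event $H_j$ involves only instructions within distance $r_0+T+3$ of the center, in the maximum norm. The dependence range is hence independent of $\ell$. The number of cells involved is polynomial in $\ell$, so (\ref{conc}) implies that $\Prob(H_j)\to1$ uniformly. For any $\alpha>0$, Lemma~\ref{l_block} thus applies when $\ell$ is large.

We start from independent sites, active with probability $\xi/\lambda$ and singly occupied with probability $\sigma_*$. Box $0$ is then good initially with probability tending to one. We use Lemma~\ref{l_block}(a) at the times $2kT$, and (\ref{stay}) twice for the times in between. For large $\ell$, box $0$ is good at any given time with probability at least $1-2\alpha$. By translation invariance and (\ref{equiv}), the density $\rho_a(t)$ of active sites satisfies
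\begin{equation}
|\lambda\rho_a(t)-\xi|\le\Ex\langle|X_t-\xi|\rangle\le\sqrt{3\bar E}+6\alpha
\end{equation}
for all $t$. The same bound holds for any limit point of the time averages. Since $\bar E$ and $\alpha$ can be taken arbitrarily small and $\xi/\lambda=p+O(p^2)$, Theorem~\ref{t_range} follows. \done

\section{Mean-field theory as a rigorous bound\label{s_MF}}

We now consider any network with $n$ in- and out-neighbors per site. A toppling sends zero grains, or exactly one grain, to a given out-neighbor with the probabilities
\begin{eqnarray}
q_0&=&(1-p)(1-1/n)^2+p(1-1/n)^3\,,\\
q_1&=&\big[2(1-p)(1-1/n)+3p(1-1/n)^2\big]/n\,.
\end{eqnarray}
It sends at least two with probability $q_2=1-q_0-q_1>0$. We define
\begin{equation}
a=\frac{q_1}{1-q_0+q_1},\qquad b=\frac{(1-q_0)^2}{1-q_0+q_1},\qquad R=nb\,.
\end{equation}
The mean-field equations of \cite{gg} become critical at $R=1$. Multiplying out, one finds that $R-1$ is a positive multiple of the left-hand side of
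\begin{equation}
(n-1)^3p^2+2n(n^2-n+1)\,p-n^2=0\,.
\label{pn}
\end{equation}
This equation has exactly one positive root $p_n$, which is simple and smaller than one. The values $p_2=2\sqrt{10}-6$ and $p_4=4/27$ are the mean-field thresholds $0.3246$ and $0.1481$ given in \cite{gg}. For large $n$ one has $p_n\sim1/(2n)$.

\begin{theorem}\label{t_MF}
For $p<p_n$ and any initial state, the expected total number of topplings of any site is at most $1/(1-R)$. Hence $p_c\ge p_n$. On $\Z^D$ with nearest-neighbor topplings, $p_c>p_{2D}$.
\end{theorem}

For $n=2$ and $p=0$ one has $R=9/10$, which is the case used in Sect.~\ref{s_AB}.

\subsection{A weight that removes the correlations}

We assign the weights $w(0)=0$, $w(1)=a$ and $w(2)=1$. The value of $a$ is such that
\begin{equation}
aq_1+q_2=(1-a)(1-q_0)=b\,.
\label{balance}
\end{equation}
A toppling neighbor thus raises the expected weight of an empty and of a singly occupied site by the same amount $b$. No information on where the stored grains sit is needed.

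To update site $i$, first empty it if it is active, which lowers its weight by $\eta_t(i)$. Then add the grains of its $K=K_t(i)$ active in-neighbors, one neighbor at a time. By (\ref{balance}), each neighbor contributes $b$ on average if the site holds fewer than two grains, and nothing otherwise. After the first neighbor, the site holds at least two grains with probability at least $q_2$. Therefore
\begin{eqnarray}
\Ex\big[w(z_{t+1}(i))-w(z_t(i))\,\big|\,z_t\big]=-\eta_t(i)+B_t(i)\,,
\label{drift}\\
b\,\mathbf{1}_{K\ge1}\le B_t(i)\le b\,\big(K-q_2\mathbf{1}_{K\ge2}\big)\,.
\label{Bbounds}
\end{eqnarray}

Fix a time $T$ and let
\begin{equation}
\tau_i=\sum_{t<T}\Ex\,\eta_t(i),\qquad
\mu_i=\sum_{t<T}\Prob(K_t(i)\ge2)\,,
\end{equation}
with $\tau=\sup_i\tau_i\le T$. Summing (\ref{drift}) over $t<T$ and using $0\le w\le1$ gives
\begin{equation}
\tau_i+bq_2\mu_i\le1+R\,\tau\,.
\label{sum}
\end{equation}
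For $R<1$ this implies $\tau\le1/(1-R)$, uniformly in $T$.

For the strict inequality, let $i\in\Z^D$ be active at time $t$, and let $j$ and $k$ be two of its neighbors. Consider the following instructions.
\begin{itemize}
\item At the times $t$ and $t+2$, site $i$ addresses two grains to $j$ and one to $k$.
\item At time $t+1$, site $j$ addresses all its grains to $i$, and no site addresses a grain to $k$.
\end{itemize}
They have probability at least $c_1p^2$, where $c_1>0$ depends only on $D$. Site $j$ is then active at $t+1$. Either $k$ is active at $t+1$ as well, or it keeps its single grain, and both $j$ and $k$ are active at $t+3$. So $i$ has two active neighbors at one of these times.

Summing over $t<T-3$ yields $2\mu_i\ge c_1p^2(\tau_i-3)$. With $\kappa=bq_2c_1p^2/2$, inequality (\ref{sum}) becomes $(1+\kappa-R)\,\tau\le1+3\kappa$. The prefactor is continuous in $p$ and positive at $p_{2D}$. The model is thus absorbing in a neighborhood of $p_{2D}$, which completes the proof of Theorem~\ref{t_MF}. \done

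\subsection{An exact critical point}

G\"obel and Gros suggested studying the model on quenched networks. A large random directed network with in- and out-degree $n$ looks locally like the directed Bethe lattice, the tree in which each site has $n$ incoming and $n$ outgoing edges. On this tree the bound of Theorem~\ref{t_MF} is sharp.

\begin{theorem}\label{t_tree}
On the directed Bethe lattice $p_c=p_n$. For every $p>p_n$ there is a stationary distribution in which each site is active with a probability $\rho_a$ obeying
\begin{equation}
\frac{2(R-1)}{(n-1)R}\le\rho_a\le\frac{R-1}{bq_2}\,.
\label{beta}
\end{equation}
For these states $\rho_a$ is of order $p-p_c$, so that $\beta=1$.
\end{theorem}

\noindent\emph{Proof.}
Give the sites integer heights that increase by one along each edge. Keep the sites at height $-k$ permanently active, and start those above from the fully active state.

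A site $i$ and its ancestors above height $-k$ form a finite Markov chain. This chain reaches the fully active state, and stays there, if all grains are sent toward $i$ for long enough. Its law therefore converges to a unique stationary distribution. The in-neighbors of $i$ have disjoint sets of ancestors and evolve independently. In the stationary distribution $K_t(i)$ is hence binomial with parameters $n$ and $\rho$, where $\rho$ is the activity one level below $i$.

In stationarity the mean of (\ref{drift}) vanishes, so the activity of $i$ is $\rho'=\Ex B_t(i)$. Using (\ref{Bbounds}) and $\Prob(K\ge2)\ge\rho^2$, we obtain
\begin{equation}
b\big[1-(1-\rho)^n\big]\le\rho'\le\min\{1,\,R\rho-bq_2\rho^2\}\,.
\end{equation}
Both bounds are continuous non-decreasing maps of $[0,1]$ into itself. Their iterates, started from $\rho=1$, converge to their largest fixed points.

For $R>1$ the lower map has a positive fixed point, since its slope at zero is $R$. This fixed point satisfies $\rho\ge R\rho-R(n-1)\rho^2/2$. Any fixed point of the upper map satisfies $\rho\le R\rho-bq_2\rho^2$. These are the two bounds in (\ref{beta}).

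For each $k$ we take a limit point of the time averages, and we then let $k\to\infty$ along a subsequence. The resulting distribution obeys (\ref{beta}) at every site. It is stationary for the unforced model because the transition rule is local. Together with Theorem~\ref{t_MF} this proves the claim. \done

\section{Discussion}

\subsection{Symmetry breaking vs.\ finite-size extinction}

For $p\ge p_1$ the loss of the AB-symmetry on a ring is a finite-size effect. In the infinite chain, a single active site placed on the idle sublattice of a symmetry-broken state suffices for both classes to survive forever, with probability at least $1/2$. This is consistent with the rapid regrowth of the missing class seen in \cite{gg}. Our $p_1$ has not been optimized, and we do not claim that it reaches the value $p=0.8$ used there.

\subsection{Limits of the present results}

For nearest-neighbor lattices with $D\ge2$ we have proven only the absorbing phase. The steering argument needs a toppling that is certain to activate a neighbor, while the Lyapunov argument needs a large neighborhood. Theorem~\ref{t_range} is restricted to $p\le p_0$, which for large $\ell$ includes the transition. Except on the directed Bethe lattice, we have not excluded that the two phases alternate more than once as $p$ increases. The directed percolation exponents indicated by the simulations of \cite{gg} remain a numerical finding.

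\section{Conclusions}

The AAS model has both an absorbing and an active phase, on the chain and on lattices of any dimension with a large enough toppling range. In the latter case an arbitrarily small surplus of grains sustains the activity, once the range is chosen accordingly. The mean-field threshold is a lower bound for the critical point on every regular network, and it is exact on the directed Bethe lattice. Deep in the active phase of the chain, the sublattice-symmetric state lives for a time exponential in the system size. The main open problem is to prove the active phase for the nearest-neighbor square lattice.

\section*{References}

\begin{thebibliography}{99}

\bibitem{hinrichsen}
Hinrichsen H 2000 {\em Advances in Physics\/} {\bf 49} 815--958

\bibitem{manna}
Manna S~S 1991 {\em Journal of Physics A: Mathematical and General\/} {\bf 24} L363

\bibitem{gg}
G\"obel M and Gros C 2019 Absorbing phase transitions in a non-conserving sandpile model, arXiv:1911.07581

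\bibitem{rs}
Rolla L~T and Sidoravicius V 2012 {\em Inventiones Mathematicae\/} {\bf 188} 127--150

\bibitem{st}
Sidoravicius V and Teixeira A 2017 {\em Electronic Journal of Probability\/} {\bf 22} no.~33

\bibitem{hhrr}
Hoffman C, Hu Y, Richey J and Rizzolo D 2022 Active phase for the stochastic sandpile on $\Z$, arXiv:2212.08293

\bibitem{cft}
Campailla C, Forien N and Taggi L 2024 The critical density of the stochastic sandpile model, arXiv:2410.18905

\bibitem{fggl}
Ferrari P~A, Galves A, Grigorescu I and L\"ocherbach E 2018 Phase transition for infinite systems of spiking neurons, arXiv:1802.07829

\bibitem{bd}
Bramson M and Durrett R 1988 {\em Probability Theory and Related Fields\/} {\bf 80} 293--298

\bibitem{ten}
Durrett R 1995 Ten lectures on particle systems {\em Lecture Notes in Mathematics\/} vol 1608 (Springer) pp 97--201

\bibitem{lss}
Liggett T~M, Schonmann R~H and Stacey A~M 1997 {\em Annals of Probability\/} {\bf 25} 71--95

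\bibitem{op}
Durrett R 1984 {\em Annals of Probability\/} {\bf 12} 999--1040

\bibitem{bg}
Bramson M and Gray L 1985 {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete\/} {\bf 68} 447--460

\bibitem{bdep}
Birkner M and Depperschmidt A 2007 Survival and complete convergence for a spatial branching system with local regulation, arXiv:0711.0649

\bibitem{barw}
Birkner M, Callegaro A, \v{C}ern\'y J, Gantert N and Oswald P 2023 Survival and complete convergence for a branching annihilating random walk, arXiv:2304.09127

\bibitem{risler}
Risler E 2008 {\em Annales de l'Institut Henri Poincar\'e C\/} {\bf 25} 381--424

\bibitem{mcd}
McDiarmid C 1989 On the method of bounded differences {\em Surveys in Combinatorics\/} (Cambridge University Press) pp 148--188

\end{thebibliography}

\end{document}
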